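\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal bounds on valence double parton correlations of the nucleon
and their fate under QCD evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The valence double parton distributions of the nucleon are shown to violate
factorization for every three-quark light-front wave function, and the optimal
size of the violation is found. At the quark-model scale, any product of
single-quark distributions misses at least $1/6$ of the quark pairs, also when
it is multiplied by a phase-space suppression factor. An explicit wave function
attains this value. Under homogeneous leading-order DGLAP evolution, the
momentum-weighted error of the product ansatz decreases to a nonzero limit
fixed by the single distributions, while the number-weighted error vanishes,
generically as $1/\ln\ln\mu$. The large-scale limits of the correlation
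function itself are also derived. For wave functions filling the allowed
region, it tends to $-1$ at fixed momentum fractions, with a universal exponent.
\end{abstract}

\vspace{5mm}

Most estimates of double parton scattering replace the double parton
distributions (dPDFs) with products of single ones (sPDFs), often damped by a
phase-space factor. The evolution equations for dPDFs have long been
known~\cite{Kirschner,Shelest}, their number and momentum sum
rules~\cite{GS} have been proved in QCD~\cite{DPS}, and related
two-current matrix elements are being computed on the lattice~\cite{lattice}.
Nevertheless, the product ansatz remains a working tool~\cite{Fornetti}, so it
matters how accurate it can possibly be.

For the valence quarks, this question has been addressed one model at a time.
Broniowski and Ruiz Arriola~\cite{BRA} took a product of one-quark functions
constrained by momentum conservation, evolved it numerically, and found
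sizable correlations. Factorization also fails in the bag model~\cite{bag}, in
constituent quark models~\cite{CQM,LF1,LF2}, and in a generalized valon
model~\cite{valon}. Entanglement measures for a model wave function were
examined in~\cite{DK}. Numerical studies show that evolution tends to wash
out correlations, sometimes slowly~\cite{DKK}, and asymptotic analyses have
concentrated on the kinematic boundaries and on the perturbative splitting
term~\cite{Snigirev,SSZ}. Closest to our treatment of evolution is the
observation, made for the pion, that ratios of valence Mellin moments do not
depend on the scale~\cite{pion}. To our knowledge, it has not been
determined how well the best three-quark wave function can factorize, nor what
the evolution ultimately does to the valence correlation function.

The aim of this paper is to answer both questions without choosing a model. The
results are the four statements (A)--(D) below. Statement (A) is an optimal
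bound at the quark-model scale. Statement (B) gives an optimal bound valid at
all scales, and statements (C) and (D) give the pointwise limits of the
correlation function. All derivations are analytic. Transverse degrees of
freedom are taken up at the end.

As in~\cite{BRA}, we assume that at a scale $\mu_0$ the proton consists of
three quarks. The labels $1,2$ denote the $u$ quarks, the label $3$ denotes
the $d$ quark, and $X_i$ are their momentum fractions at $\mu_0$. The squared
wave function, summed over spins and colors and integrated over transverse
momenta, gives the probability distribution
\begin{equation}
W(X_1,X_2,X_3)\,\delta(1-X_1-X_2-X_3), \label{eq:W}
\end{equation}
and $\langle\cdot\rangle$ denotes the corresponding average. Apart from the
normalization and the symmetry $1\leftrightarrow2$, the function $W\ge0$ is
arbitrary. We call $W$ \emph{symmetric} if it is invariant under all
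permutations. This covers the flavor average of any wave function, and the
models $W=\phi(X_1)\phi(X_2)\phi(X_3)$ of~\cite{BRA}.

The marginals $D_i$ and $D_{ij}$ of Eq.~(\ref{eq:W}) are normalized to unity,
so that $u_v=2D_1$, $d_v=D_3$, $D_{u_vu_v}=2D_{12}$, and $D_{u_vd_v}=2D_{13}$.
Their moments are $M_i^{(n)}=\int x^nD_i$ and
$M_{ij}^{(n,m)}=\iint x_i^nx_j^mD_{ij}$. The correlation function and the
ratio of moments are
\begin{equation}
\rho_{ij}=\frac{D_{ij}(x_i,x_j)}{D_i(x_i)D_j(x_j)}-1,\qquad
R_{ij}^{nm}=\frac{M_{ij}^{(n,m)}}{M_i^{(n)}M_j^{(m)}}. \label{eq:rho}
\end{equation}
With this normalization $\rho_{ij}$ contains no pair-counting factor. We
measure the error of the product ansatz by
\begin{equation}
E_{ij}^{nm}=\frac{1}{M_i^{(n)}M_j^{(m)}}\int_0^1\!dx_i\int_0^1\!dx_j\;
x_i^nx_j^m\,\bigl|D_{ij}-D_iD_j\bigr|,\qquad n,m\ge0. \label{eq:E}
\end{equation}
Thus $E^{00}$ is the number-weighted mean of $|\rho|$, and $E^{11}$ is its
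momentum-weighted mean.

We begin at the quark-model scale, writing $[a]_+=\max(a,0)$.

\medskip\noindent
\textbf{(A)} \emph{Let $g_1,g_2,g_3$ be any probability densities on $[0,1]$,
and let $0\le w_{ij}(x_i,x_j)\le1$. For every $W$, at the scale $\mu_0$,}
\begin{equation}
\sum_{i<j}\iint dx_i\,dx_j\,\bigl[D_{ij}-w_{ij}\,g_i\,g_j\bigr]_+\;\ge\;\frac12 .
\label{eq:A}
\end{equation}
\emph{In particular $E^{00}_{12}+E^{00}_{13}+E^{00}_{23}\ge1$, and
$E^{00}\ge1/3$ for symmetric $W$. There is a symmetric $W$ for which all these
bounds are equalities, with $g_i=D_i$ and $w_{ij}=1$.}
\medskip

The left-hand side of Eq.~(\ref{eq:A}), divided by three, is the fraction of
quark pairs that the ansatz fails to supply. It is therefore at least $1/6$.
Since one may take $w_{ij}=\theta(1-x_i-x_j)(1-x_i-x_j)^k$ with $k\ge0$, the
bound is not a mere effect of the wrong support of the product.

The proof adapts the counting argument behind Bell's
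inequality~\cite{Bell,SZ}. Lowering $w_{ij}$ increases the integrand, so we
set $w_{ij}=1$. We may also assume $g_i>0$, since the replacement
$g_i\to(1-\epsilon)g_i+\epsilon$ changes each integral by at most $4\epsilon$.
Define $a_i(p)$ by $\int_0^{a_i}g_i=p$. The sum $a_1+a_2+a_3$ grows
continuously from $0$ to $3$ as $p$ goes from $0$ to $1$, so we can fix $p$
such that it equals $1$. Let $O_{ij}$ be the region where
$(x_i-a_i)(x_j-a_j)<0$.

The three numbers $X_i-a_i$ add up to zero, and with probability one none of
them vanishes. Hence two of them have one sign and the third has the other, and
exactly two of the three pairs lie in their regions $O_{ij}$. It follows that
\begin{equation}
\sum_{i<j}\iint_{O_{ij}}D_{ij}=2,\qquad\text{whereas}\qquad
\sum_{i<j}\iint_{O_{ij}}g_ig_j=6p(1-p)\le\frac32 . \label{eq:count}
\end{equation}
Subtraction gives Eq.~(\ref{eq:A}). The bound on $E^{00}$ follows because
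$D_{ij}-D_iD_j$ integrates to zero, so the integral of its modulus is twice
that of its positive part.

To reach equality, put $\xi_i=3X_i-1$ and take the hexagonal pyramid
\begin{equation}
W\propto\bigl[1-\max(|\xi_1|,|\xi_2|,|\xi_3|)\bigr]_+ ,\qquad
\xi_3=-\xi_1-\xi_2 , \label{eq:pyr}
\end{equation}
which is supported in $0\le X_i\le2/3$. For $0\le\xi_1\le1$, the integral of
the right-hand side over $\xi_2$ receives $\xi_1(1-\xi_1)$ from
$-\xi_1<\xi_2<0$, and $(1-\xi_1)^2/2$ from each of the two remaining ranges.
The marginal is therefore $[1-|\xi_1|]_+$, which is normalized and has
$a_i=1/3$, $p=1/2$. On the square $|\xi_1|,|\xi_2|\le1$ the pair density
satisfies
\begin{align}
1-\max(|\xi_1|,|\xi_2|)&\ge(1-|\xi_1|)(1-|\xi_2|) &&\text{for }\xi_1\xi_2<0,
\nonumber\\
\bigl[1-|\xi_1|-|\xi_2|\bigr]_+&\le(1-|\xi_1|)(1-|\xi_2|) &&\text{for }\xi_1\xi_2>0 .
\end{align}
Thus $D_{ij}-D_iD_j$ is non-negative on $O_{ij}$ and non-positive elsewhere,
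and its positive part integrates to $2/3-1/2=1/6$. The distribution
(\ref{eq:pyr}) comes from an admissible wave function, namely $\sqrt W$ times
a symmetric transverse factor and the usual $SU(6)$ spin-flavor and color
factors. This completes the proof of (A).

The argument tolerates an admixture of Fock states with extra gluons. If the
three-quark state has probability $P_3$, the first sum in
Eq.~(\ref{eq:count}) is at least $2P_3$, and Eq.~(\ref{eq:A}) holds with
$2P_3-3/2$ on the right. We do not claim optimality for $P_3<1$.

Next we evolve to higher scales, using the homogeneous leading-order (LO)
equations as in~\cite{BRA}. For $u_vd_v$ these are the complete LO equations,
and at fixed transverse separation they hold for all flavors~\cite{DOS}. For
$u_vu_v$ integrated over the separation, the splitting $g\to u\bar u$ adds a
negative source term~\cite{GS}. It can only lower $D_{12}$, so upper bounds on
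$R_{12}$ and $\rho_{12}$ survive it, but the limits below refer to the
homogeneous solution.

With $\beta_0=11-2N_f/3$, a convenient evolution variable is
\begin{equation}
\kappa=\frac{4C_F}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)} .
\end{equation}
The evolution multiplies $M_i^{(n)}$ by $e^{-\kappa\Phi(n)}$ and
$M_{ij}^{(n,m)}$ by $e^{-\kappa[\Phi(n)+\Phi(m)]}$, where for $n>-1$
\begin{equation}
\Phi(n)=\frac12\int_0^1\!dz\,(1-z^n)\frac{1+z^2}{1-z}
=\int_0^\infty\!dy\,(1-e^{-ny})\,\nu(y),\qquad
\nu(y)=\frac{e^{-3y/2}\cosh y}{2\sinh(y/2)} . \label{eq:Phi}
\end{equation}
Hence $R^{nm}_{ij}$ does not depend on $\kappa$~\cite{pion}. We will need
\begin{equation}
\Phi(1)=\tfrac23,\quad \Phi(2)=\tfrac{25}{24},\quad
\Phi'(0)=\tfrac{\pi^2}{6}-\tfrac58,\quad -\Phi''(0)=2\zeta(3)-\tfrac98 .
\end{equation}
The valence quarks carry the momentum fraction $e^{-2\kappa/3}$. The matching
of~\cite{BRA}, where this fraction is $41.6\%$ at $2$~GeV, corresponds to
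$\kappa\simeq1.3$ at $2$~GeV and $\kappa\simeq2$ at $1$~TeV.

The analysis rests on two estimates of the evolution kernel. Write
$\nu(y)=e^{-3y/2}[1/y+h(y)]$. From $y\le2\sinh(y/2)\le y\cosh y$ we get
$0\le h(y)\le(\cosh y-1)/y$. The term $1/y$ contributes $\ln(1+2n/3)$ to
$\Phi(n)$. Expanding the exponential of the remainder shows that
$e^{-\kappa\Phi(n)}$ is the Laplace transform of the probability density
\begin{equation}
f_\kappa(y)=c^\kappa e^{-3y/2}\sum_{k=0}^\infty\frac{\kappa^k}{k!}\,
(\gamma_\kappa*h^{*k})(y),\qquad
\gamma_\kappa(y)=\frac{y^{\kappa-1}}{\Gamma(\kappa)} . \label{eq:f}
\end{equation}
Here $*$ is the convolution on $y>0$,
$c=\frac32\exp(-\int_0^\infty e^{-3y/2}h\,dy)$, and $f_\kappa=0$ for $y<0$.
With $y_i=-\ln x_i$ and $U_i=-\ln X_i$, the evolved distributions are
\begin{equation}
x_iD_i=\langle f_\kappa(y_i-U_i)\rangle,\qquad
x_ix_jD_{ij}=\langle f_\kappa(y_i-U_i)\,f_\kappa(y_j-U_j)\rangle ,
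\label{eq:sol}
\end{equation}
since these expressions have the required moments.

For $0<u\le y$ we have $h(u)\le\gamma_2(u)(\cosh y-1)/y^2$, because
$(\cosh u-1)/u^2$ is increasing. Moreover,
$\gamma_\kappa*\gamma_2^{*k}=\gamma_{\kappa+2k}
\le\gamma_\kappa\,[y^2/(\kappa(\kappa+1))]^k$. Summing the series in
Eq.~(\ref{eq:f}) gives the first estimate, valid for all $\kappa,y>0$:
\begin{equation}
1\le\frac{f_\kappa(y)}{c^\kappa e^{-3y/2}\gamma_\kappa(y)}
\le\exp\frac{\cosh y-1}{\kappa+1}. \label{eq:two}
\end{equation}

The second estimate is a local central limit theorem, obtained by the standard
Fourier method~\cite{Feller}. For $n>-1$, the probability density
$f^n_\kappa(y)=e^{\kappa\Phi(n)-ny}f_\kappa(y)$ has mean $\kappa\Phi'(n)$ and
variance $s^2=-\kappa\Phi''(n)$. Let
$F_\kappa(z)=s f^n_\kappa(\kappa\Phi'(n)+sz)$, and let $\mathcal N$ be the
standard normal density. Then, as $\kappa\to\infty$,
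\begin{equation}
\sup_z|F_\kappa-\mathcal N|\to0,\qquad
\|F_\kappa'-\mathcal N'\|_1\to0 , \label{eq:clt}
\end{equation}
where $\|\cdot\|_1$ is the $L^1$ norm. Indeed, the Fourier transform of
$F_\kappa$ is
\begin{equation}
\chi(\omega)=\exp\Bigl\{\kappa\int_0^\infty\!dy\,
\bigl(e^{i\omega y/s}-1-i\omega y/s\bigr)e^{-ny}\nu(y)\Bigr\}.
\end{equation}
Since $\kappa\int y^2e^{-ny}\nu\,dy=s^2$, we have $|\chi'|\le|\omega\chi|$, and
$\chi$, $\chi'$ converge pointwise to $e^{-\omega^2/2}$ and its derivative.
The inequality $\nu\ge e^{-3y/2}/y$ gives, for $\kappa\ge4$,
\begin{equation}
|\chi|\le\Bigl(1+\frac{b\,\omega^2}{\kappa}\Bigr)^{-\kappa/2}
\le\Bigl(1+\frac{b\,\omega^2}{4}\Bigr)^{-2},\qquad
b=\frac{1}{(n+3/2)^2|\Phi''(n)|}.
\end{equation}
By dominated convergence $\chi$ converges in $L^1$, which is the first claim.
Likewise $\omega\chi$ and $(\omega\chi)'$ converge in $L^2$. By Plancherel's
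theorem $(1+z^2)^{1/2}F_\kappa'$ converges in $L^2$, and the Cauchy--Schwarz
inequality gives the second claim.

We can now state what the evolution does to the error (\ref{eq:E}).

\medskip\noindent
\textbf{(B)} \emph{For every $W$ and all $n,m\ge0$, the error $E_{ij}^{nm}$ is
a non-increasing function of $\kappa$, and}
\begin{equation}
E_{ij}^{nm}(\kappa)\;\ge\;\lim_{\kappa\to\infty}E_{ij}^{nm}(\kappa)
=\bigl|R_{ij}^{nm}-1\bigr| . \label{eq:B}
\end{equation}
\emph{For $n=m=1$ the limit is fixed by the sPDFs. With $V_i$ the variance of
$X_i$ and $k$ the third quark,}
\begin{equation}
R^{11}_{ij}-1=\frac{V_k-V_i-V_j}{2\langle X_i\rangle\langle X_j\rangle}.
\label{eq:R11}
\end{equation}
\emph{For $n=m=0$ the limit vanishes, and if the
$\langle\ln^2X_i\rangle$ are finite, then}
\begin{equation}
E^{00}_{ij}(\kappa)=\frac{2\,|\mathrm{Cov}(\ln X_i,\ln X_j)|}
{\pi\,[2\zeta(3)-9/8]\;\kappa}+o(1/\kappa). \label{eq:E00}
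\end{equation}

To prove this, consider
$\Delta_\kappa=x_i^{n+1}x_j^{m+1}(D_{ij}-D_iD_j)/(M_i^{(n)}M_j^{(m)})$ as a
function of $(y_i,y_j)$. Its $L^1$ norm is $E^{nm}_{ij}$ and its integral is
$R^{nm}_{ij}-1$, so $E^{nm}_{ij}\ge|R^{nm}_{ij}-1|$. By Eq.~(\ref{eq:sol}),
\begin{equation}
\Delta_\kappa(y_i,y_j)=\iint du\,du'\,\Delta_0(u,u')\,
f^n_\kappa(y_i-u)\,f^m_\kappa(y_j-u').
\end{equation}
We have $f^n_{\kappa+\kappa'}=f^n_\kappa*f^n_{\kappa'}$, and convolution with a
probability density cannot increase the $L^1$ norm. This proves the
monotonicity. Next, define
$\delta_n(u)=\|f^n_\kappa(\cdot-u)-f^n_\kappa\|_1\le2$. By Eq.~(\ref{eq:clt}),
$\delta_n(u)\le|u|\,\|F_\kappa'\|_1/s\to0$ for each $u$. Dominated convergence
then gives
\begin{equation}
\bigl\|\Delta_\kappa-(R^{nm}_{ij}-1)\,f^n_\kappa\otimes f^m_\kappa\bigr\|_1
\le\iint du\,du'\,|\Delta_0(u,u')|\,[\delta_n(u)+\delta_m(u')]\to0 ,
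\end{equation}
which establishes Eq.~(\ref{eq:B}). Equation~(\ref{eq:R11}) follows by taking
the variance of $X_k=1-X_i-X_j$.

For $n=m=0$, let $(\tilde U_i,\tilde U_j)$ be an independent copy of
$(U_i,U_j)$. In the variables $z_i=(y_i-\kappa\Phi'(0))/s$, the density
corresponding to $\Delta_\kappa$ is
\begin{equation}
\frac12\Bigl\langle
\bigl[F_\kappa(z_i-U_i/s)-F_\kappa(z_i-\tilde U_i/s)\bigr]
\bigl[F_\kappa(z_j-U_j/s)-F_\kappa(z_j-\tilde U_j/s)\bigr]\Bigr\rangle .
\label{eq:copy}
\end{equation}
The first bracket, multiplied by $s$, has $L^1$ norm at most
$|U_i-\tilde U_i|\,\|F_\kappa'\|_1$. By Eq.~(\ref{eq:clt}) it converges in
$L^1$ to $-(U_i-\tilde U_i)\,\mathcal N'(z_i)$, and the same holds for the
second bracket. Hence $s^2$ times the expression (\ref{eq:copy}) converges in
$L^1$ to $\mathrm{Cov}(U_i,U_j)\,\mathcal N'(z_i)\mathcal N'(z_j)$. Since
$\|\mathcal N'\|_1^2=2/\pi$, Eq.~(\ref{eq:E00}) follows.

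Statement (B) turns the conclusion of~\cite{BRA} into a bound that needs only
single-parton input. The relative variance $v_i=V_i/\langle X_i\rangle^2$ is
positive, and it can be read off the sPDF at any scale,
\begin{equation}
v_i=e^{-7\kappa/24}\,M_i^{(2)}\big/\bigl(M_i^{(1)}\bigr)^2-1 .
\end{equation}
Using $V_1=V_2$, we find at every scale
\begin{equation}
E^{11}_{13}\ge\frac{\langle X_3\rangle}{2\langle X_1\rangle}\,v_3>0
\quad\text{for any }W,\qquad
E^{11}\ge\frac v2\quad\text{for symmetric }W. \label{eq:floor}
\end{equation}
By Eq.~(\ref{eq:B}), these are the best scale-independent bounds for each
individual wave function. For the models $\phi\propto X^\alpha$
of~\cite{BRA} one has $v/2=1/(3\alpha+4)$. Their preferred model,
$\phi\propto(1-X)^2$, has $\langle X^2\rangle=109/725$ and
$v/2=128/725\simeq0.18$. Consequently, no symmetric wave function with that
sPDF factorizes to better than $17\%$ in the momentum-weighted sense, at any
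scale.

Some dependence on the width is unavoidable once $\kappa>0$. If $W$ shrinks to
the point $X_i=1/3$, then Eq.~(\ref{eq:copy}) and the continuity of
translations in $L^1$ give $E^{00}\to0$. The universal constant in (A) is thus
specific to the quark-model scale.

We now turn to the correlation function itself. Its limit depends on whether
the momentum fractions follow the drift of the distributions or stay fixed.
The function $\Phi'$ decreases from $\infty$ to $0$ on $n>-1$, so every path
$x=e^{-\kappa\eta}$ with $\eta>0$ is labeled by one value of $n$ through
$\eta=\Phi'(n)$.

\medskip\noindent
\textbf{(C)} \emph{Let $n,m>-1$, and let $\langle X_i^n\rangle$,
$\langle X_j^m\rangle$, and $\langle X_i^nX_j^m\rangle$ be finite. Then}
\begin{equation}
\lim_{\kappa\to\infty}\rho_{ij}\bigl(e^{-\kappa\Phi'(n)},
e^{-\kappa\Phi'(m)};\kappa\bigr)=R^{nm}_{ij}-1 . \label{eq:C}
\end{equation}

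At $y_i=\kappa\Phi'(n)$ we have the identity
\begin{equation}
f_\kappa(y_i-U_i)=s^{-1}e^{ny_i-\kappa\Phi(n)}\,X_i^n\,F_\kappa(-U_i/s),
\end{equation}
and similarly for quark $j$. Insert this in Eq.~(\ref{eq:sol}). The prefactors
cancel in $1+\rho_{ij}$. By Eq.~(\ref{eq:clt}), $F_\kappa(-U_i/s)$ is uniformly
bounded and tends to $\mathcal N(0)$, so dominated convergence gives
Eq.~(\ref{eq:C}).

Hence the evolution does not erase the initial correlations at small $x$. It
maps the ratios of moments onto the values of $\rho$. For $\phi\propto X^\alpha$
with $\alpha\ge0$, the limit follows from
\begin{equation}
R^{nm}=\frac{\Gamma(\lambda+n)\,\Gamma(\lambda+m)}
{\Gamma(\lambda)\,\Gamma(\lambda+n+m)},\qquad\lambda=3\alpha+3 .
\end{equation}
Since $\ln\Gamma$ is strictly convex, $R^{nm}-1$ has the sign of $-nm$. The
limiting correlation is positive when the two fractions lie on opposite sides
of $x_*=\exp[-(\pi^2/6-5/8)\kappa]$, and negative when they lie on the same
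side. This agrees with the pattern of positive edges and a negative center
seen in~\cite{BRA}. It also gives negative correlations when both fractions
are far below $x_*$.

At fixed momentum fractions the behavior is quite different.

\medskip\noindent
\textbf{(D)} \emph{Let $W>0$ almost everywhere in the allowed region, and fix
$x_i,x_j>0$ with $x_i+x_j<1$. Then}
\begin{equation}
\lim_{\kappa\to\infty}(1+\rho_{ij})^{1/\kappa}=Q\equiv
\max_{x_i\le X\le1-x_j}\frac{\ln(X/x_i)\,\ln[(1-X)/x_j]}{\ln x_i\,\ln x_j}<1 .
\label{eq:D}
\end{equation}
\emph{Thus $\rho_{ij}\to-1$, and $1+\rho_{ij}$ vanishes as
$\alpha_s(\mu)^{(4C_F/\beta_0)\ln(1/Q)+o(1)}$, with an exponent that does not
depend on $W$.}
\medskip

For the proof, set $\ell_i=[\ln(X_i/x_i)]_+\le\ln(1/x_i)$ and insert
Eq.~(\ref{eq:two}) in Eq.~(\ref{eq:sol}). For every $\kappa>1$ this gives
\begin{align}
1+\rho_{ij}&=e^{\vartheta}\,
\frac{\bigl\langle(X_iX_j)^{-3/2}(\ell_i\ell_j)^{\kappa-1}\bigr\rangle}
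{\bigl\langle X_i^{-3/2}\ell_i^{\kappa-1}\bigr\rangle
\bigl\langle X_j^{-3/2}\ell_j^{\kappa-1}\bigr\rangle}, \label{eq:fin}\\
|\vartheta|&\le\frac{1}{2(\kappa+1)}
\left[\frac{(1-x_i)^2}{x_i}+\frac{(1-x_j)^2}{x_j}\right]. \nonumber
\end{align}
Wherever $\ell_i\neq0$, the factor $X_i^{-3/2}$ lies between $1$ and
$x_i^{-3/2}$. The $\kappa$-th root of each average therefore tends to the
essential supremum of $\ell_i\ell_j$, $\ell_i$, or $\ell_j$, respectively.
Since $W>0$, the last two are $\ln(1/x_i)$ and $\ln(1/x_j)$. The first is the
maximum of $\ell_i\ell_j$ over the triangle $X_i+X_j\le1$, which by
monotonicity is reached on the side $X_i+X_j=1$. This is Eq.~(\ref{eq:D}), and
$Q<1$ because $X$ and $1-X$ are both bounded away from $1$.

On the diagonal $x_i=x_j=x$, concavity puts the maximum at $X=1/2$, so
$Q=[1-\ln2/\ln(1/x)]^2$. The mechanism is simple. A quark that is still found
at a fixed $x$ after a long evolution most likely started with nearly all of
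the momentum, and two quarks cannot both have done so. All models
of~\cite{BRA} have $W>0$, so the growth of $\rho$ reported there near the edges
cannot persist at any fixed point. We stress that $\kappa$ grows only as
$\ln\ln\mu$. Equations~(\ref{eq:E00}), (\ref{eq:C}), and (\ref{eq:D}) therefore
describe asymptotic trends, whereas Eqs.~(\ref{eq:floor}) and (\ref{eq:fin})
apply at experimental scales.

We close with the transverse degrees of freedom. Suppose that the ansatz in
(A) is multiplied by a profile in the transverse separation which integrates
to one, and which may depend on $x_i$ and $x_j$. The positive part of an
integral never exceeds the integral of the positive part, so Eq.~(\ref{eq:A})
also holds with the transverse integration included. No choice of the profile
can repair the ansatz.

The cost of neglecting transverse momentum conservation can be quantified with
the mutual information $I_{ij}=\int D_{ij}\ln(1+\rho_{ij})$. Let each quark be
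described by a $d$-dimensional momentum $p_i$, namely $X_i$ for $d=1$ and
$(X_i,\vec k_{i\perp})$ for $d=3$, with $p_1+p_2+p_3=P$ fixed. The sharp Young
inequality~\cite{Beckner,BL} states, for the exponents $3/2$, that any three
probability densities on $\mathbb R^d$ satisfy
\begin{equation}
\iint d^dp_1\,d^dp_2\,\bigl[D_1(p_1)D_2(p_2)D_3(P-p_1-p_2)\bigr]^{2/3}
\le\bigl(\sqrt3/2\bigr)^d .
\end{equation}
At $\mu_0$ each $D_{ij}$ equals the three-quark density $W$ on the constraint
surface, so Jensen's inequality yields
\begin{equation}
\sum_{i<j}I_{ij}=-3\Bigl\langle\ln\frac{(D_1D_2D_3)^{2/3}}{W}\Bigr\rangle
\ge\frac{3d}{2}\ln\frac43 . \label{eq:MI}
\end{equation}
This is the known entropic form of Young's inequality~\cite{CLL,CEL}, and only
its application to dPDFs is ours. The constant is approached by symmetric
Gaussian wave functions centered at $X_i=1/3$, as their longitudinal width
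goes to zero. Indeed, after rescaling, the variances and the joint entropy
converge to those of a Gaussian with correlation coefficient $-1/2$, while the
one-quark entropy cannot exceed its Gaussian value. That Gaussian has
$I_{ij}=\frac d2\ln\frac43$. Thus the smallest possible mutual information of
two valence quarks is, on average, $\frac12\ln\frac43$ for their momentum
fractions, and three times larger when their transverse momenta are included.

\end{document}
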